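\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\def\PG{\mathrm{PG}}
\def\AG{\mathrm{AG}}
\def\E{\mathcal{E}}
\def\C{\mathcal{C}}
\def\P{\mathcal{P}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\F{\mathbb{F}}

\title{Normal partial spreads and elementary pseudo-caps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Rottey and Van de Voorde proved that a large pseudo-cap of $\PG(4n-1,q)$, $q>2$, is elementary if two of its elements induce partial spreads that extend to Desarguesian spreads. We show that a local incidence condition, normality, can take the place of extendability. For every $q$, two normal elements suffice if the pseudo-cap has at least $4q^{5n/3}+1$ elements. For even $n$, one of the two elements need only be normal as soon as there are more than $q^{3n/2}+q^n+2$ elements. The main step extends to partial spreads the theorem that normal spreads are Desarguesian.

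As an application, an egg can be recognised as elementary from $4q^{5n/3}$ pseudo-ovals through each of two elements, instead of $q^{2n}+q^n$. We also find the best possible bound for the theorem of Rottey and Van de Voorde in $\PG(dn-1,q)$ for all $d\geq 8$, and for all $d\geq5$ when $n$ is odd.
\end{abstract}

\section{Preliminaries}

Throughout, $q$ is a prime power, $n\geq2$, and $k$ is the largest divisor of $n$ other than $n$. We write
\[
Q=q^n,\qquad r=q^k,\qquad s=\lceil\sqrt Q\,\rceil,
\]
and we put $\epsilon=1$ for $q$ odd and $\epsilon=0$ for $q$ even. Note that $r\leq s$, with equality if $n$ is even.

Projective subspaces are identified with their underlying vector spaces, and $\dim$ denotes vector dimension over $\F_q$. Suppose that the scalar multiplication of an $\F_q$-space is extended to a field $K$ of order $Q$. The one-dimensional $K$-subspaces, which we call {\em $K$-points}, form a {\em Desarguesian spread}. A set of $(n-1)$-spaces is {\em elementary} if it is contained in such a spread. A {\em partial spread} is any set of pairwise disjoint $(n-1)$-spaces.

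\begin{definition}
A set $\E$ of $(n-1)$-spaces is a {\em pseudo-cap} if every three of them span a $(3n-1)$-space. For $E\in\E$, the projections of the other elements from $E$ form the {\em induced} partial spread $\E/E$. We call $E$ a {\em Desarguesian element} if $\E/E$ is elementary.
\end{definition}

A pseudo-cap of $\PG(3n-1,q)$ has at most $Q+2-\epsilon$ elements \cite{Thas71}, and it is a {\em pseudo-oval} if it has $Q+1$. An {\em egg} of $\PG(4n-1,q)$ is a pseudo-cap of size $Q^2+1$ in which each element $E$ lies in a $(3n-1)$-space $T_E$, its {\em tangent space}, that meets no other element. An egg is {\em good} at $E$ if any two other elements lie with $E$ on a pseudo-oval contained in the egg. Our starting point is the following result.

\begin{theorem}{\rm\cite[Theorem 3.5]{RV}}\label{RV}
Let $q>2$ and let $\E$ be a pseudo-cap of $\PG(4n-1,q)$ with $|\E|>(r+1)(Q-\epsilon)+2$. If $\E$ has two Desarguesian elements, then $\E$ is elementary.
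\end{theorem}

It implies that an egg with two good elements is elementary \cite[Corollary 3.6]{RV}. Goodness can be verified by looking at the egg alone, whereas the hypothesis of Theorem \ref{RV} asks for two Desarguesian spreads, of which the pseudo-cap may show only a small part. The following condition involves just four elements at a time.

\begin{definition}
A partial spread is {\em normal} if the span of any two of its elements contains, or is disjoint from, each of the others. An element $E$ of a pseudo-cap $\E$ is {\em normal} if $\E/E$ is normal. Equivalently, the span of $E$ and any two further elements contains, or is disjoint from, each element of $\E$.
\end{definition}

Desarguesian elements are normal \cite[Lemma 3.4]{RV}, and the normal elements of an egg are its good elements. For full spreads we have a classical result.

\begin{theorem}{\rm\cite{BC,Segre}}\label{classical}
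A normal $(n-1)$-spread of $\PG(3n-1,q)$ is Desarguesian.
\end{theorem}

Rottey and Sheekey \cite{RS} weaken the normality assumption for full spreads, and Thas \cite{Thas26} treats partitions of the complement of a subspace. For $q=n=2$, a related criterion for the linearity of additive codes is due to Blokhuis and Brouwer \cite{BB}. In Section \ref{spreads} we show that Theorem \ref{classical} remains true when only $4Q^{5/3}$ of the $Q^2+Q+1$ elements are present. This leads to our main result, Theorem \ref{main}, which contains Theorem \ref{RV} and includes $q=2$. Section \ref{higher} deals with higher dimensions.

\section{Normal partial spreads and Desarguesian spreads}\label{spreads}

In this section $\X$ is a normal partial spread of $\PG(3n-1,q)$, with underlying vector space $V$. Every subset of $\X$ is again normal. For $R\in\X$, two different spaces $\langle R,R'\rangle$, $R'\in\X\setminus\{R\}$, meet exactly in $R$. So these spaces define a partial spread $\X/R$ of $\PG(2n-1,q)$. There are at most $Q+1$ of them, and each contains at most $Q$ elements besides $R$.

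When an element $E_0\in\X$ has been fixed, we put $W=V/E_0$ and call the image of $E\neq E_0$ in $W$ the {\em direction} of $E$. At most $Q$ elements have a given direction.

\begin{lemma}\label{extend}
Suppose that $V$ is a vector space over an extension $K$ of $\F_q$ of order $Q$. If more than $2Q$ elements of $\X$ are $K$-points, then all of them are.
\end{lemma}
\begin{proof}
Suppose that $R\in\X$ is not a $K$-point. By the above count, at least two of the spaces $\langle R,R'\rangle$ each contain two elements of $\X$ that are $K$-points. These two spaces are $K$-subspaces, and hence so is their intersection $R$, a contradiction.
\end{proof}

\begin{theorem}\label{pencil}
If $|\X|>(s+1)Q+1$ and $\X/E_0$ is elementary for some $E_0\in\X$, then $\X$ is elementary.
\end{theorem}
\begin{proof}
By Lemma \ref{extend} we may assume that $\X'=\X\setminus\{E_0\}$ has exactly $(s+1)Q+1$ elements. The space $W$ is a $K$-space in which all directions are $K$-points. A {\em transversal} is the span of two elements of $\X'$ with different directions. It projects bijectively onto $W$. We write $|L|$ for the number of elements of $\X'$ on a transversal $L$.

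An element $R\in\X'$ lies on at most $Q$ transversals, which together contain at least $sQ+1$ other elements. So there is a transversal $L$ with $s+2\leq \ell:=|L|\leq Q+1$. For $P\in\X'$ not on $L$, let $c(P)$ be the number of elements other than $P$ on the transversals joining $P$ to elements on $L$. By the Cauchy--Schwarz inequality,
\[
\sum_P c(P)=\sum_{R\subset L}\ \sum_{L'\supset R,\ L'\neq L}(|L'|-1)^2\geq\frac{\ell\,(sQ+2-\ell)^2}{Q-1}.
\]
Hence the average of $c(P)$ is at least
\[
f(\ell)=\frac{\ell\,(sQ+2-\ell)^2}{(Q-1)(sQ+Q+1-\ell)}.
\]
The function $\log f$ is concave on $[s+2,Q+1]$. At the left endpoint,
\[
f(s+2)=\frac{s^2(s+2)}{s+1}>s^2+s-1\geq Q+s-1.
\]
At the right endpoint, $f(Q+1)=125/24>Q+s-1$ if $Q=4$. Otherwise $Q\geq8$ and $s\geq3$, so that $f(Q+1)>(s-1)^2Q/s\geq 4Q/3\geq Q+s-1$. We can therefore choose $P$ with $c(P)\geq Q+s$.

By normality, $V=L\oplus P$. Pull back the scalar multiplication by $K$ from $W$ to $L$, and from the direction of $P$ to $P$. This makes $V$ a $K$-space for which the projection onto $W$ is $K$-linear. Let $\Y$ be the set of $K$-points in $\X'$. An element on a transversal is the intersection of that transversal with the preimage of its direction. So if a transversal is a $K$-subspace, all its elements belong to $\Y$. This applies to $L$, and to every transversal containing two elements of $\Y$. Thus $|\Y|\geq c(P)+1\geq Q+s+1$.

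Call a direction {\em incomplete} if it is the direction of some $R\in\X'\setminus\Y$. Each transversal through such an $R$ contains at most one element of $\Y$. Hence at most $Q$ elements of $\Y$ have a direction different from that of $R$, and at least $s+1$ have the same direction as $R$. Suppose that there are $j\geq1$ incomplete directions. Then $(j-1)(s+1)\leq Q\leq s^2$, so $j\leq s$. The remaining directions account for at most $Q$ elements in total, which gives $|\X'|\leq(s+1)Q$, a contradiction. So $\Y=\X'$. Finally, $E_0$ is the kernel of a $K$-linear map, and is a $K$-point too.
\end{proof}

\begin{example}\label{example}
Let $q>2$ and $n\geq3$, and take $\gamma\in\F_Q^*$ whose norm over $\F_q$ is not $1$. For $\alpha\in\F_Q$ put $S_\alpha(x)=\alpha x-\gamma(\alpha^rx)^q$. This map is additive in $\alpha$, is bijective for $\alpha\neq0$, and satisfies $S_\alpha(\lambda x)=S_{\lambda\alpha}(x)$ for $\lambda\in\F_r$. In $\F_Q^3$, let $\X$ consist of $E_0=\{(0,0,x)\mid x\in\F_Q\}$ and the spaces
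\[
\{(ax,bx,S_\alpha(x))\mid x\in\F_Q\},
\]
where $\alpha\in\F_Q$ and $(a,b)\in\F_r^2$ runs through representatives of the points of $\PG(1,r)$.

Take three of the latter spaces, not all with the same $(a,b)$, and let $\sum\lambda_i(a_i,b_i)=0$ be a non-trivial relation over $\F_r$. The linear relations between the three spaces correspond to the kernel of $S_{\sum\lambda_i\alpha_i}$, which is $0$ or $\F_Q$. All other triples clearly span a space of dimension $2n$ or $3n$. So $\X$ is a normal partial spread of size $(r+1)Q+1$, and $\X/E_0$ is elementary. But $E_0$ and the spaces with a fixed $(a,b)$ form the spread of a proper generalised twisted field \cite{Albert}, so $\X$ is not elementary. In particular, the bound of Theorem \ref{pencil} is best possible when $q>2$ and $n\geq4$ is even.
\end{example}

To dispense with the assumption on $\X/E_0$, we use two standard lemmas.

\begin{lemma}\label{kernel}
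Let $\Sigma$ be a partial spread of $\PG(2n-1,q)$ with more than $\sqrt Q+1$ elements. The additive maps of the underlying vector space that map each element of $\Sigma$ into itself form a field, which contains $\F_q$ and has order at most $Q$.
\end{lemma}
\begin{proof}
Let $T$ be such a map. Its kernel is the direct sum of its intersections with any two elements of $\Sigma$. So these intersections have a common order $z$, and the kernel has order $z^2$. If $z>1$, then $|\Sigma|\leq z+1$. Similarly, if $z<Q$, then the image of $T$ shows that $|\Sigma|\leq Q/z+1$. Hence $T$ is zero or invertible, and the maps form a field by Wedderburn's theorem. An element of $\Sigma$ is a vector space over this field.
\end{proof}

\begin{lemma}\label{variance}
Let $\Y$ be a family of subsets of a finite set $\Omega$, each of size $|\Omega|/Q$, any two of which share at most $|\Omega|/Q^2$ points. Put $\mu=|\Y|/Q$, and let $d(p)$ be the number of members of $\Y$ containing $p$. Then $\sum_p(d(p)-\mu)^2\leq\mu|\Omega|$. In particular, for $0\leq a<\mu$, the proportion of points with $d(p)\leq a$ is at most $\mu/(\mu-a)^2$.
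\end{lemma}
\begin{proof}
We have $\sum_p d(p)=\mu|\Omega|$ and $\sum_p d(p)(d(p)-1)\leq\mu^2|\Omega|$.
\end{proof}

In the next proof we encode $\X$ by a single function $\Psi$ and show that $\Psi$ is close to an affine function. The passage from most translations to all translations in Step 3 follows the self-correction idea of Blum, Luby and Rubinfeld \cite{BLR}.

\begin{theorem}\label{normal}
A normal partial spread $\X$ of $\PG(3n-1,q)$ with $|\X|\geq4Q^{5/3}$ is elementary.
\end{theorem}
\begin{proof}
Put $\kappa=|\X|/Q$. Since $4Q^{5/3}\leq|\X|\leq Q^2+Q+1$, we have
\begin{equation}\label{sizes}
Q\geq60,\qquad\kappa\geq60,\qquad\kappa^2\geq60Q,\qquad\kappa^3\geq64Q^2.
\end{equation}
Dual spaces and annihilators are taken over $\F_q$.

\medskip\noindent{\em Step 1: the function $\Psi$.}
Call $u\in V^*$ {\em poor} if it vanishes on at most $\kappa/2$ elements of $\X$. By Lemma \ref{variance}, applied to the annihilators $E^\perp$, there are at most $4Q^3/\kappa$ poor vectors. So there are at most $2Q^3$ pairs $(u,E)$ with $u\in E^\perp$ poor. Choose $E_0\in\X$ such that $E_0^\perp=W^*$ contains at most $2Q^3/|\X|\leq Q^2/30$ poor vectors.

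Write $V=W\oplus E_0$. An element $E$ with direction $\sigma$ is the graph of a linear map $M_E:\sigma\to E_0$. If $E'\neq E$ has the same direction, then $M_E-M_{E'}$ is bijective. Fix a non-zero $\xi\in E_0^*$ and put
\[
\ell_E=\{p\in W^*\mid p|_\sigma=\xi\circ M_E\}.
\]
This is a coset of $\sigma^\perp$. For $E\neq E'$, the sets $\ell_E$ and $\ell_{E'}$ are disjoint if the directions agree, and share exactly one point otherwise.

The elements $E$ with $p\in\ell_E$ lie in the hyperplane $\{(w,e)\mid\xi(e)=p(w)\}$. If there are at least two of them, then normality forces them all into the span of two, and this span is the graph of a linear map $W\to E_0$. So for every $p\in W^*$ we can choose a linear map $\Psi(p):W\to E_0$ such that
\begin{equation}\label{psi}
\Psi(p)\mbox{ extends }M_E\quad\mbox{whenever }p\in\ell_E.
\end{equation}

\medskip\noindent{\em Step 2: for more than half of all $u\in W^*$, the function $p\mapsto\Psi(p+u)-\Psi(p)$ is constant on a set of more than $\frac{11}{12}Q^2$ points.}
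Let $\X_u$ be the set of elements $E\neq E_0$ such that $\ell_E+u=\ell_{E^u}$ for some $E^u\in\X\setminus\{E_0\}$. The element $E^u$ is unique and has the same direction as $E$.

Suppose that $N_\sigma$ elements of $\X$ have direction $\sigma$, and that $Z_\sigma$ of these lie in $\X_u$. Choose $u$ uniformly at random. Then $Z_\sigma$ has mean $N_\sigma^2/Q$ and satisfies $0\leq Z_\sigma\leq Q$. It depends only on $u|_\sigma$, so the $Z_\sigma$ are pairwise independent. Hence $|\X_u|$ has mean
\[
\nu=\sum_\sigma\frac{N_\sigma^2}Q\geq\frac{(|\X|-1)^2}{Q(Q+1)}\geq0.9\kappa^2
\]
and variance at most $Q\nu$. The probability that $|\X_u|\leq\nu/2$ is thus at most $4Q/\nu<0.1$. It follows that more than half of all $u\in W^*$ are non-zero, are not poor, and satisfy $|\X_u|\geq0.45\kappa^2$. Fix such a $u$.

There is exactly one direction $\sigma_0$ on which $u$ vanishes, and $N_{\sigma_0}>\kappa/2-1\geq0.4\kappa$. Call $p\in W^*$ {\em special} if $p\in\ell_F$ for some $F$ with direction $\sigma_0$. The proportion of special points is at least $0.4\kappa/Q$. Since $\ell_F+u=\ell_F$, the map $\Psi(p+u)-\Psi(p)$ vanishes on $\sigma_0$ when $p$ is special.

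Let $\X_u'$ consist of the elements of $\X_u$ with direction different from $\sigma_0$, so that $|\X_u'|\geq0.45\kappa^2-Q\geq0.42\kappa^2$. Give $E\in\X_u'$ as its {\em colour} the linear map $W\to E_0$ that vanishes on $\sigma_0$ and extends $M_{E^u}-M_E$. By \eqref{psi}, this colour equals $\Psi(p+u)-\Psi(p)$ for every special point $p\in\ell_E$. So sets $\ell_E$ of different colours never meet in a special point.

Suppose that no colour class contains more than two thirds of $\X_u'$. Then the classes can be grouped into two parts, each of size at least $|\X_u'|/3\geq0.14\kappa^2$. Every special point is missed by all the sets $\ell_E$ of one of the two parts. Lemma \ref{variance} with $a=0$ gives
\[
\frac{0.4\kappa}{Q}\leq\frac{2Q}{0.14\kappa^2},
\]
that is, $\kappa^3<36Q^2$, contrary to \eqref{sizes}. So some colour $\Theta$ occurs more than $0.28\kappa^2\geq16Q$ times. By Lemma \ref{variance} with $a=1$, the proportion of points lying on fewer than two sets $\ell_E$ of colour $\Theta$ is at most $16/225<1/12$. At every other point $p$, the maps $\Psi(p+u)-\Psi(p)$ and $\Theta$ agree on two different directions, and hence are equal.

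\medskip\noindent{\em Step 3: an additive function.}
Every $u\in W^*$ is a sum of two vectors with the property of Step 2. So for every $u$ there is a linear map $\Lambda_u:W\to E_0$ such that
\begin{equation}\label{lambda}
\Psi(p+u)-\Psi(p)=\Lambda_u
\end{equation}
for more than $\frac56Q^2$ points $p$. Given $u$ and $v$, there is a $p$ for which \eqref{lambda} holds at each of $(p,u)$, $(p+u,v)$ and $(p,u+v)$. Hence $\Lambda_{u+v}=\Lambda_u+\Lambda_v$. By averaging, there is a point $p_0$ for which \eqref{lambda} holds for more than $\frac56Q^2$ vectors $u$. Call the corresponding points $p_0+u$ {\em regular}. Then
\begin{equation}\label{regular}
\Psi(p)-\Psi(p')=\Lambda_{p-p'}\quad\mbox{for all regular }p,p'.
\end{equation}

Let $\X'$ be the set of elements $E\neq E_0$ for which more than half of the points of $\ell_E$ are regular, and let $j$ be the number of other elements $E\neq E_0$. Count the incidences of these $j$ sets $\ell_E$ with the at most $Q^2/6$ points that are not regular. Lemma \ref{variance} and the Cauchy--Schwarz inequality give
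\[
\frac{jQ}2\leq\frac{jQ}6+\sqrt{\frac{Q^2}6\cdot jQ},
\]
so $j\leq3Q/2$. By \eqref{sizes}, $|\X'|\geq(\kappa-2)Q>(s+1)Q$.

\medskip\noindent{\em Step 4: the field.}
Let $\Sigma$ be the set of directions of the elements of $\X'$. Then $|\Sigma|>s+1$. For $\eta\in E_0^*$, define an additive map $T_\eta$ of $W^*$ by $T_\eta(u)=\eta\circ\Lambda_u$.

Let $E\in\X'$ have direction $\sigma$. Every $u\in\sigma^\perp$ is a difference of two regular points of $\ell_E$, so $\Lambda_u$ vanishes on $\sigma$ by \eqref{psi} and \eqref{regular}. Thus $T_\eta$ maps $\sigma^\perp$ into itself. Since $|\X'|>Q+1$, there are distinct $E,E'\in\X'$ with the same direction. For regular points $p\in\ell_E$ and $p'\in\ell_{E'}$, the map $\Lambda_{p-p'}$ extends $M_E-M_{E'}$ and is therefore surjective. Hence the $Q$ maps $T_\eta$ are distinct.

By Lemma \ref{kernel}, the spaces $\sigma^\perp$, $\sigma\in\Sigma$, are stabilised by a field of order $Q$ containing $\F_q$. Taking transposes, we see that $\Sigma$ is elementary. Theorem \ref{pencil} now shows that $\X'\cup\{E_0\}$ is elementary, and Lemma \ref{extend} shows the same for $\X$.
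\end{proof}

\section{Characterising elementary pseudo-caps and eggs}

\subsection{Pseudo-caps with two normal elements}

Let $\E$ be a pseudo-cap of $\PG(dn-1,q)$ with at least three elements, two of which, $E_1$ and $E_2$, are Desarguesian. Let $\P$ be the set of projections of the other elements from $\langle E_1,E_2\rangle$. Its span has dimension $mn$ for some $m\leq d-2$, and we call $m$ the {\em rank} of $\E$. We say that $\E$ is {\em decomposable} if $\P$ can be split into two non-empty parts with disjoint spans.

The next lemma compares two fields, as is done in \cite{RV} and, for additive MDS codes, by Adriaensen and Ball \cite{AB}; see also \cite{CMPSS} on intersections of Desarguesian spreads. In this form, the argument needs no restriction on $q$ or $d$.

\begin{lemma}\label{fields}
If $\E$ has rank $m$ and is neither decomposable nor elementary, then
\[
|\E|\leq\frac{r^m-1}{r-1}\,(Q-\epsilon)+2.
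\]
\end{lemma}
\begin{proof}
We may assume that $\E$ spans the ambient vector space $V$. Let $K_i$ be a field of order $Q$ acting on $V/E_i$ such that $\E/E_i$ consists of $K_i$-points. Both fields act on $W=V/\langle E_1,E_2\rangle$, and every member of $\P$ is a point for both.

Write $W=P_1\oplus\cdots\oplus P_m$ with $P_i\in\P$. The projections $\pi_i:W\to P_i$ are linear over both fields, so on each $P\in\P$ they are zero or bijective. Join $i$ and $j$ if $\pi_i$ and $\pi_j$ are both bijective on some $P\in\P$. Such an edge provides a bijection $P_i\to P_j$ that is linear over both fields. The resulting graph is connected, because $\E$ is not decomposable. Using a spanning tree, we identify $W$ with $U^m$, where $U=P_1$ and where $K_1,K_2\subset\mathrm{End}_{\F_q}(U)$ act diagonally.

Each $P\in\P$ now has the form $\{(a_1x,\ldots,a_mx)\mid x\in U\}$, where one of the $a_i$ is the identity and all of them commute with $K_1$ and $K_2$. Each of these fields is its own centraliser in $\mathrm{End}_{\F_q}(U)$, so $a_i\in K_1\cap K_2$.

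Suppose that $K_1=K_2=K$. The space $V$ consists of the pairs in $V/E_1\oplus V/E_2$ whose entries have the same image in $W$, so it is a $K$-space. Clearly $E_1$ and $E_2$ are $K$-points. Any other element $E$ consists of those pairs in $V$ whose entries lie in the two images of $E$, and so is a $K$-point as well. This contradicts our assumption.

Hence $|K_1\cap K_2|\leq r$ and $|\P|\leq(r^m-1)/(r-1)$. The elements projecting onto a given $P$ form, with $E_1$ and $E_2$, a pseudo-cap of a $(3n-1)$-space. So there are at most $Q-\epsilon$ of them.
\end{proof}

\begin{theorem}\label{main}
Let $q$ be any prime power and let $\E$ be a pseudo-cap of $\PG(4n-1,q)$ with two normal elements $E_1$ and $E_2$. Then $\E$ is elementary in each of the following cases.
\begin{enumerate}
\item[$(i)$] $|\E|\geq4q^{5n/3}+1$.
\item[$(ii)$] $E_1$ is Desarguesian and $|\E|>(\lceil q^{n/2}\rceil+1)q^n+2$.
\item[$(iii)$] $E_1$ and $E_2$ are Desarguesian and $|\E|>(q^k+1)(q^n-\epsilon)+2$.
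\end{enumerate}
Conversely, all elements of an elementary pseudo-cap are Desarguesian, and hence normal.
\end{theorem}
\begin{proof}
In case $(iii)$ the rank is at most $2$. If $\E$ were decomposable, we would have $|\P|=2$ and $|\E|\leq2(Q-\epsilon)+2$. So $\E$ is elementary by Lemma \ref{fields}.

In case $(ii)$, the normal partial spread $\E/E_2$ has more than $(s+1)Q+1$ elements. Its projection from the image of $E_1$ is also a projection of $\E/E_1$ from one of its elements, and so is elementary. By Theorem \ref{pencil}, $E_2$ is Desarguesian. In case $(i)$, both $E_1$ and $E_2$ are Desarguesian by Theorem \ref{normal}. In both cases $(iii)$ now applies. The converse is clear.
\end{proof}

For even $n$, the bound in $(ii)$ is that of Theorem \ref{RV} if $q$ is even, and exceeds it by $q^{n/2}+1$ if $q$ is odd. We have not been able to decide whether two normal elements always suffice at the bound of Theorem \ref{RV}. By Example \ref{example}, the exponent $5/3$ in Theorem \ref{normal} cannot be replaced by anything smaller than $3/2$.

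\subsection{A corollary in terms of pseudo-ovals on eggs}

A good element of an egg lies on $Q^2+Q$ pseudo-ovals of the egg, and two good elements lie together on $Q+1$. For large $Q$, a small fraction of these pseudo-ovals is enough. We use the fact that a point lying on no element of an egg of $\PG(4n-1,q)$ lies in exactly $Q+1$ tangent spaces \cite[8.7.2]{PT}.

\begin{corollary}
Let $E_1$ and $E_2$ be distinct elements of an egg $\E$ of $\PG(4n-1,q)$. Suppose that each lies on at least $4q^{5n/3}$ pseudo-ovals contained in $\E$, and that at least two of these pseudo-ovals contain both. Then $\E$ is elementary.
\end{corollary}
\begin{proof}
Let $V$ be the underlying vector space. For every $E\in\E$, the members of $\E/E$ and the space $T_E/E$ partition $V/E$. Now let $E$ be $E_1$ or $E_2$, and consider the images $\Pi$ in $V/E$ of the spans of the pseudo-ovals through $E$. Each $\Pi$ has a spread consisting of $Q$ members of $\E/E$ and $\Pi\cap(T_E/E)$.

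Two distinct spaces $\Pi,\Pi'$ meet in dimension at least $n$, and they share at most one member of $\E/E$. So $\Pi\cap\Pi'$ is covered by $T_E/E$ and at most one such member. As a vector space is not a union of two proper subspaces, $\Pi\cap\Pi'$ belongs to the spread of $\Pi$. Hence any three of the spaces $\Pi$ meet in dimension $0$ or $n$, and their annihilators form a normal partial spread of $(V/E)^*$.

By Theorem \ref{normal}, $V/E$ is a vector space over a field of order $Q$ in such a way that every $\Pi$ is a subspace. A member of $\E/E$ lying in two spaces $\Pi$ is then a point over this field. Let $\kappa Q$ be the number of spaces $\Pi$. By Lemma \ref{variance} and \eqref{sizes}, the number of other members is at most
\[
\frac{\kappa}{(\kappa-1)^2}\cdot\frac{Q^3}{Q-1}\leq\frac{2Q^2}\kappa\leq\frac{Q^{4/3}}2.
\]
Delete the corresponding elements of $\E$, for both choices of $E$. By hypothesis, $E_1$ and $E_2$ are not deleted. We obtain a pseudo-cap $\E'$ with two Desarguesian elements and $|\E\setminus\E'|\leq Q^{4/3}$, where $Q\geq60$. By Theorem \ref{main}$(iii)$, $V$ is a $K$-space in which $\E'$ consists of $K$-points.

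Let $z$ be a vector on no element of $\E$. For each of the $Q^2-Q$ elements $F$ with $z\notin T_F$ there is a unique $F'\in\E$ with $z\in\langle F,F'\rangle$. This gives $(Q^2-Q)/2>Q^{4/3}$ disjoint pairs, so one pair $\{F,F'\}$ is contained in $\E'$. Then $Kz\subset\langle F,F'\rangle$, and $Kz$ meets no element of $\E\setminus\E'$.

Consequently, if $y$ is a non-zero vector on an element $G\in\E\setminus\E'$, then $Ky$ is covered by elements of $\E$. A sum of non-zero vectors from two different elements of a pseudo-cap lies on no element. So $Ky$ lies in a single element, and $G=Ky$.
\end{proof}

\section{The best possible bound in higher dimensions}\label{higher}

Let $m_2(j,Q)$ be the largest size of a cap of $\PG(j,Q)$, and put
\[
c_m=m_2(m+1,Q)-2,\qquad t_m=\max_{0<a<m}(c_a+c_{m-a}).
\]
Thus $c_1=Q-\epsilon$ and $c_2=Q^2-1$; see for instance \cite{HT}.

\begin{lemma}\label{glue}
For $m\geq2$ we have $t_m\leq c_m$, and $\PG((m+2)n-1,q)$ contains a non-elementary pseudo-cap of size $t_m+2$ with two Desarguesian elements.
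\end{lemma}
\begin{proof}
Let $t_m=c_a+c_{m-a}$, put $K=\F_Q$, and use coordinates $(x_1,x_2,y,z)\in K\oplus K\oplus K^a\oplus K^{m-a}$. Take largest caps $\C_1$ in $z=0$ and $\C_2$ in $y=0$. In each, choose a minimal dependent subset. We may arrange that, for both caps, this subset contains the first two coordinate points $E_1,E_2$, and that the span of its other points meets $\langle E_1,E_2\rangle$ in $\{(x,x,0,0)\mid x\in K\}$. The union $\C_1\cup\C_2$ is a cap, so $t_m\leq c_m$.

Let $\tau(x_1,x_2,y,z)=(x_1,x_2^q,y,z)$, and regard $\E=\C_1\cup\tau(\C_2)$ as a set of $\F_q$-subspaces. An element of either part, other than $E_1$ and $E_2$, is disjoint from the span of the other part. So $\E$ is a pseudo-cap of size $t_m+2$. The set $\E/E_2$ consists of $K$-points for the usual scalar multiplication, and $\E/E_1$ does so for the multiplication $\lambda\cdot(x_2,y,z)=(\lambda^qx_2,\lambda^qy,\lambda z)$.

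The spaces $\{(x,x,0,0)\}$ and $\{(x,x^q,0,0)\}$ are intersections of spans of elements of $\E$, and they meet in dimension $1$. If $\E$ were elementary, this dimension would be a multiple of $n$.
\end{proof}

\begin{theorem}\label{exact}
Let $d\geq4$ and $m=d-2$. A pseudo-cap $\E$ of $\PG(dn-1,q)$ with two Desarguesian elements is elementary if
\[
|\E|>\max\left\{t_m,\ \frac{r^m-1}{r-1}\,(Q-\epsilon)\right\}+2.
\]
If $d\geq8$, or if $d\geq5$ and $n$ is odd, the right-hand side equals $t_m+2$ and the bound is best possible.
\end{theorem}
\begin{proof}
Put $g_j=(Q-\epsilon)(r^j-1)/(r-1)$, so that $g_j+2\leq2r^{j-1}Q$. Taking products of caps of sizes $2$, $Q$ and $Q^2$ in $\AG(1,Q)$, $\AG(2,Q)$ and $\AG(3,Q)$ shows that $m_2(j,Q)\geq b_j$, where
\[
b_{3i}=Q^{2i},\qquad b_{3i+1}=2Q^{2i},\qquad b_{3i+2}=Q^{2i+1}.
\]
We have $r^2\leq Q$, and $r^3\leq Q$ if $n$ is odd. It follows that $2r^{j-1}Q\leq b_{j+1}$ for $j\geq2$. It also follows that $2r^{j-1}Q\leq b_j$ for $j\geq6$, and for $j\geq3$ if $n$ is odd. In each case it is enough to check the first three values of $j$, because $b_{j+3}=Q^2b_j$. Since $g_1=c_1$, the first inequality gives $g_j\leq c_j$ for all $j$.

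We claim that a pseudo-cap of rank $j$ has at most $c_j+2$ elements, and at most $t_j+2$ if it is decomposable. A decomposable pseudo-cap is the union of two pseudo-caps of ranks $a$ and $j-a$ which share the Desarguesian elements $E_1,E_2$. By induction it has at most $t_j+2\leq c_j+2$ elements. Any other pseudo-cap is elementary or, by Lemma \ref{fields}, has at most $g_j+2$ elements. This proves the claim.

A non-elementary $\E$ has rank $j\leq m$. So $|\E|\leq t_j+2\leq t_m+2$ if it is decomposable, and $|\E|\leq g_j+2\leq g_m+2$ otherwise. In the stated ranges we have $g_m\leq b_m\leq c_{m-1}+2\leq t_m$, and Lemma \ref{glue} shows that the bound cannot be lowered.
\end{proof}

\begin{corollary}
Let $n$ be odd. A pseudo-cap of $\PG(5n-1,q)$ with two Desarguesian elements is elementary if it has more than $q^{2n}+q^n$ elements for $q$ odd, or more than $q^{2n}+q^n+1$ elements for $q$ even. Neither number can be lowered.
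\end{corollary}

In $\PG(4n-1,q)$ itself, the best possible bound for two Desarguesian elements lies between $2(q^n-\epsilon)+2$ and $(q^k+1)(q^n-\epsilon)+2$. We do not know its exact value.

\end{document}
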